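\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfd}{\mathbf{d}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sym}{Sym}

\title{A short proof of the rank bound for tensor products of $W$-states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_e=x^{e-1}y$. Canino, Casarotti and Santarsiero showed that $W_{d_1}\otimes\cdots\otimes W_{d_k}$ has partially symmetric rank at most $2^{k-1}(d_1+\cdots+d_k-2k+2)$. We derive their theorem from Lagrange interpolation in one variable, with no case distinctions. The proof gives a closed formula for a decomposition of this length, defined over the rational numbers.
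\end{abstract}
\maketitle

\section{Introduction}

The rank of a tensor product can be much smaller than the product of the ranks. The basic examples come from the \emph{$W$-states} of quantum information theory, that is, the symmetric tensors
$$
W_e=x^{e-1}y\in\sym^e\CC^2\subset(\CC^2)^{\otimes e},
$$
where $x,y$ is a basis of $\CC^2$. Although $W_3$ has rank $3$, the product $W_3\otimes W_3$ has rank $8$: the upper bound is in \cite{CJZ} and the lower bound is in \cite{CF}.

For any number of factors, \cite[Theorem 3.6]{BBCG} bounds the partially symmetric rank $\rk_\bfd$ of $W_{d_1}\otimes\cdots\otimes W_{d_k}$ by $2^{k-1}(d_1+\cdots+d_k)$. This was lowered to $2^{k-1}(k+2)$ when every $d_i$ equals $3$ in \cite[Theorem 3.3]{BBCG}, and to $2(d_1+d_2-2)$ when $k=2$ in \cite{Gal}. Canino, Casarotti and Santarsiero then found a bound containing both special cases \cite[Theorem 1.1]{CCS}. The purpose of this note is to give a short proof of it, in the following form.

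\begin{theorem}\label{thm:main}
Let $k\geq1$ and $d_1,\dots,d_k\geq2$. Then
$$
\rk_\bfd(W_{d_1}\otimes\cdots\otimes W_{d_k})\leq 2^{k-1}(d_1+\cdots+d_k-2k+2),
$$
and there is a decomposition within this bound that is defined over $\QQ$.
\end{theorem}

In \cite{CCS} the theorem is stated over $\CC$, for $k\geq 2$ and $d_i\geq3$. A partially symmetric decomposition is in particular a sum of simple tensors, so we also recover \cite[Corollary 1.2]{CCS}, now over any field of characteristic zero.

\begin{corollary}
Let $k\geq1$ and $d_1,\dots,d_k\geq2$. Over a field of characteristic zero, the tensor rank of $W_{d_1}\otimes\cdots\otimes W_{d_k}$ does not exceed $2^{k-1}(d_1+\cdots+d_k-2k+2)$.
\end{corollary}

The only earlier proof of the general bound that we know is the one in \cite{CCS}. It places the tensor in the span of $2^{k-1}$ rational normal curves, solves the resulting linear system through a combinatorial study of its signs, and minimizes the rank in a family of binary forms using catalecticants and Sylvester's algorithm. None of these steps is needed here. We pass through each $W_{d_i}$ a curve of degree at most $d_i-2$ whose other points have rank at most two, with rank one at $d_i-2$ prescribed values of the parameter. Then we interpolate the tensor product of these curves at the prescribed values.

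Turning a degeneration into a decomposition by interpolation goes back to Bini \cite{Bini}, and it was applied to products of $W$-states in \cite[Theorem 8 and Proposition 13]{CJZ}. Our contribution is the choice of the curves.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes the conventions. The curves are built in Section~\ref{sec:curves}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:bound}. The case of $W_3\otimes W_3$ is worked out along the way, purely as an illustration. Section~\ref{sec:remarks} relates the argument to earlier constructions.

\section{Preliminary notions}\label{sec:prelim}

We identify $\sym^e\CC^2$ with the space of forms of degree $e$ in $x,y$. Let $\bfd=(d_1,\dots,d_k)$. For $T\in\sym^{d_1}\CC^2\otimes\cdots\otimes\sym^{d_k}\CC^2$, the \emph{partially symmetric rank} $\rk_\bfd(T)$ is the least number of terms $\lambda\,\ell_1^{d_1}\otimes\cdots\otimes\ell_k^{d_k}$ that add up to $T$, where $\lambda$ is a scalar and the $\ell_i$ are linear forms. Over $\CC$ the scalar can be absorbed into $\ell_1$. A decomposition is \emph{defined over $\QQ$} if its scalars and the coefficients of its linear forms are rational.

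We use Lagrange interpolation in the following form. If $G$ is a polynomial of degree at most $m$ with coefficients in a complex vector space, then
\begin{equation}\label{eq:lagrange}
G(0)=\sum_{a=1}^{m+1}\lambda_a\,G(a^2),
\qquad\text{where }
\lambda_a=\prod_{\substack{1\leq b\leq m+1\\ b\neq a}}\frac{b^2}{b^2-a^2}.
\end{equation}

\section{Constructing the curves}\label{sec:curves}

\begin{lemma}\label{lem:curve}
Let $e\geq2$ and let $A$ be a set of $e-2$ positive integers. Put $c=\sum_{a\in A}1/a$ and
\begin{equation}\label{eq:F}
F(t)=\Bigl(x+t\,\frac{y-cx}{e}\Bigr)^{e}\;\prod_{a\in A}\Bigl(1+\frac ta\Bigr).
\end{equation}
There is a polynomial $G$ of degree at most $e-2$, with coefficients in $\sym^e\CC^2$, such that
$$
G(t^2)=\frac{F(t)-F(-t)}{2t}\qquad\text{and}\qquad G(0)=W_e.
$$
\end{lemma}

\begin{proof}
Expand $F(t)=f_0+f_1t+\cdots+f_{2e-2}t^{2e-2}$ with $f_j\in\sym^e\CC^2$. The first identity holds for $G(u)=f_1+f_3u+\cdots+f_{2e-3}u^{e-2}$, and
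\[
G(0)=f_1=x^{e-1}(y-cx)+cx^e=W_e.\qedhere
\]
\end{proof}

\begin{example}\label{ex:curves}
Let $e=3$. The sets $A_1=\{1\}$ and $A_2=\{2\}$ give, respectively,
\begin{align*}
F_1(t)&=\frac{1+t}{27}\bigl((3-t)x+ty\bigr)^3, &
G_1(u)&=x^2y+\frac{u}{27}(y-x)^2(8x+y),\\
F_2(t)&=\frac{2+t}{432}\bigl((6-t)x+2ty\bigr)^3, &
G_2(u)&=x^2y+\frac{u}{108}(2y-x)^2(4x+y).
\end{align*}
Thus $G_1$ and $G_2$ are lines through $W_3$. Each of them contains a cube, and this happens at different values of the parameter: $G_1(1)=\frac1{27}(2x+y)^3$ and $G_2(4)=\frac4{27}(x+y)^3$.
\end{example}

\section{Proving the bound}\label{sec:bound}

Here is Theorem~\ref{thm:main} again, written in the way the proof counts the terms.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $k\geq1$, let $d_1,\dots,d_k\geq2$ and put $m=\sum_{i=1}^k(d_i-2)$. Then $W_{d_1}\otimes\cdots\otimes W_{d_k}$ has a partially symmetric decomposition, defined over $\QQ$, with at most $m\,2^{k-1}+2^k$ terms.
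\end{theorem*}

\begin{proof}
Split $\{1,\dots,m\}$ into disjoint sets $A_1,\dots,A_k$ with $|A_i|=d_i-2$. Let $F_i$ and $G_i$ be given by Lemma~\ref{lem:curve} for $e=d_i$ and $A=A_i$. The polynomial $G_1(u)\otimes\cdots\otimes G_k(u)$ has degree at most $m$, and its value at $0$ is $W_{d_1}\otimes\cdots\otimes W_{d_k}$. Hence \eqref{eq:lagrange} gives
\begin{equation}\label{eq:decomposition}
W_{d_1}\otimes\cdots\otimes W_{d_k}
=\sum_{a=1}^{m+1}\lambda_a\bigotimes_{i=1}^k\frac{F_i(a)-F_i(-a)}{2a}.
\end{equation}
By \eqref{eq:F}, each $F_i(\pm a)$ is a rational multiple of the $d_i$-th power of a rational linear form. So each summand of \eqref{eq:decomposition} expands into $2^k$ terms of the required shape. If $a\leq m$, then $a\in A_i$ for some $i$. In that case $F_i(-a)=0$, and half of the $2^k$ terms vanish. The number of remaining terms is at most
\[
m\,2^{k-1}+2^k=2^{k-1}(d_1+\cdots+d_k-2k+2).\qedhere
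\]
\end{proof}

\begin{example}
For $\bfd=(3,3)$ we have $m=2$ and $(\lambda_1,\lambda_2,\lambda_3)=(\frac32,-\frac35,\frac1{10})$. With $F_1,F_2$ as in Example~\ref{ex:curves}, formula \eqref{eq:decomposition} reads
\begin{align*}
W_3\otimes W_3={}&\frac32\cdot\frac{(2x+y)^3}{27}\otimes\frac{3(5x+2y)^3-(7x-2y)^3}{864}\\
&-\frac35\cdot\frac{3(x+2y)^3+(5x-2y)^3}{108}\otimes\frac{4(x+y)^3}{27}\\
&+\frac1{10}\cdot\frac{2y^3+(2x-y)^3}{3}\otimes\frac{5(x+2y)^3+(3x-2y)^3}{96}.
\end{align*}
There are $2+2+4=8$ terms, which is the minimum by \cite[Theorem 11]{CF}.
\end{example}

\subsection{Further remarks on Theorem~\ref{thm:main}}\label{sec:remarks}

The odd part of $(x+ty)^3$ is already used in \cite[Proposition 14]{CJZ} to write $W_3\otimes W_3$ with $4+2+2$ terms. The extension in \cite[Theorem 3.3]{BBCG} writes $W_3^{\otimes k}$ as one product of $k$ tensors of rank two, corrected by $k$ products in which one factor has rank one. Formula \eqref{eq:decomposition} has the same shape, with $m$ corrections. It is observed in \cite{BBCG} that carrying their argument over to higher degrees gives a bound worse than $2^{k-1}(d_1+\cdots+d_k)$. What makes all degrees work here is the scalar factor $\prod_{a\in A}(1+t/a)$ in \eqref{eq:F}: it supplies as many points of rank one as the degree bound $e-2$ of the curve, at parameters of our choice.

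Finally, put $z_i=(y-c_ix)/d_i$, where $c_i=\sum_{a\in A_i}1/a$. The points of $(\PP^1)^{\times k}$ that occur in \eqref{eq:decomposition} lie on the $2^{k-1}$ curves
$$
t\longmapsto\bigl([x+tz_1],[x\pm tz_2],\dots,[x\pm tz_k]\bigr).
$$
Up to a change of basis in each factor, these are the curves introduced in \cite{CCS}. There the terms are grouped by curve, which leads to the linear system of \cite[Section 3]{CCS} and to the rank computation of \cite[Proposition 4.1]{CCS}. We group them by the value of $t^2$. Each group is then a tensor product, and so the construction can be carried out one factor at a time.

\end{document}
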